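\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Non-integrability of the Time Parts of Binary Constrained Lax Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The time part of a binary constrained Lax pair becomes Liouville integrable once the space part is used to remove its derivatives or shifts. Ma and Geng asked whether it is integrable as it stands. A negative answer is obtained for the KdV, AKNS, Toda and Langmuir hierarchies. For every flow whose time part contains derivatives or shifts, for $N\ge2$ eigenvalues ($N\ge3$ for the nonlinear Schr\"odinger flow) and for almost all parameter values, the time part has only the obvious symmetries. It has at most six conservation laws in the continuous case and none in the discrete case. The nonlinear Schr\"odinger time part with one eigenvalue is shown to be solvable.
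\end{abstract}

\maketitle

\section{Introduction}

Symmetry constraints are a standard source of finite-dimensional integrable systems \cite{Cao,MS}. Ma and Geng \cite{MG} interpreted binary Bargmann constraints as B\"acklund transformations which split a soliton system into two Liouville integrable systems. Constraints of higher order and spectral problems of any size have been treated in the same spirit \cite{LM,MZ}. In all these works, however, the time part of the constrained Lax pair is made finite-dimensional with the help of the space part. Whether the time part is integrable by itself was left open in \cite[Section 6]{MG}, and we know of no answer in the literature. One might expect a positive one, since constraints of the KP equation do give integrable equations for the eigenfunctions \cite{KSS}. We show that the answer is negative, for the whole hierarchies of the four equations studied in \cite{MG}.

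We begin with the setting. A soliton equation for a potential $u$ has a $2\times2$ Lax pair
\[
\phi_x=U(u,\lambda)\phi\quad\text{or}\quad E\phi=U(u,\lambda)\phi,
\qquad \phi_t=V[u](\lambda)\phi ,
\]
where $E$ is the shift. Given distinct $\lambda_1,\dots,\lambda_N$, the Bargmann constraint $u=f$ expresses the potential through the matrices $S_j=\phi^{(j)}\psi^{(j)T}$ formed from eigenfunctions and adjoint eigenfunctions. The time part is the partial differential or differential-difference system
\[
\phi^{(j)}_t=V[f](\lambda_j)\phi^{(j)},\qquad
\psi^{(j)}_t=-V[f](\lambda_j)^T\psi^{(j)},\qquad 1\le j\le N .
\]
Whatever $V$ is, functions of $\kappa_j=\psi^{(j)T}\phi^{(j)}$ are conserved, and the rescalings $(\phi^{(j)},\psi^{(j)})\mapsto(c\phi^{(j)},c^{-1}\psi^{(j)})$ are symmetries. These carry no information on integrability. We therefore take the $\kappa_j$ to be nonzero constants, as they are along the space part, and study
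\begin{equation}\label{time}
S_{j,t}=[V[f](\lambda_j),S_j],\qquad \operatorname{tr}S_j=\kappa_j,\quad \det S_j=0 .
\end{equation}
The eigenfunctions are recovered from \eqref{time} by quadratures.

A \emph{local function} at a constant solution is a formal power series in coordinates centred at that solution and in finitely many of their derivatives or shifts. All differential or difference polynomials in the $S_j$ are local, and so are all functions analytic at the constant solution. A \emph{symmetry} is a local evolutionary vector field commuting with the flow. A \emph{conservation law} is a local density whose $t$-derivative is a total derivative or difference, taken modulo densities with zero variational derivative.

We consider the $n$-th flows of the KdV, Toda and Langmuir hierarchies for $n\ge1$, and of the AKNS hierarchy for $n\ge2$. The Lax pairs and constraints are those of \cite{MG} and are recalled in Sections 4 and 5.

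\begin{theorem}\label{main}
Take any of these flows. Let $N\ge2$, and let $N\ge3$ for the AKNS flow with $n=2$. Suppose that $\lambda_1,\dots,\lambda_N,\kappa_1,\dots,\kappa_N$ are algebraically independent over $\mathbb Q$, which excludes a set of measure zero. Then \eqref{time} has a constant solution at which the following hold.
\begin{itemize}
\item[(a)] The symmetries are spanned by $S_{j,t}$ and $S_{j,x}$ in the KdV case, by $S_{j,t}$, $S_{j,x}$ and $[\diag(1,-1),S_j]$ in the AKNS case, and by $S_{j,t}$ alone in the Toda and Langmuir cases.
\item[(b)] There are at most six linearly independent conservation laws in the KdV and AKNS cases, and none in the Toda and Langmuir cases.
\end{itemize}
\end{theorem}

The principle that resonant wave interactions obstruct conservation laws is due to Zakharov and Schulman \cite{ZS}, and its link with web geometry to Balk and Ferapontov \cite{BF}; see \cite{DU} for an application. Lemma \ref{res} is a non-Hamiltonian form of that principle. Lemma \ref{lin} follows the symbolic approach to symmetries \cite{MN,MNW}. The steps specific to this paper are the use of two waves at infinity to determine all symmetries, and the treatment of all flows at once through the degeneration $\kappa_2=\dots=\kappa_N=0$.

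\section{Four-wave resonances}

Let us consider an analytic evolution system $X_t=K[X]$ with $K[0]=0$. For $p=(k,w)$ write $e^p=e^{kx+wt}$. In the discrete case $x$ is an integer, $k$ is taken modulo $2\pi i$, and $z=e^k$. Let $L(k)$ be the symbol of the linear part of $K$, and put
\[
P(p)=\det(w-L(k)),\qquad \Gamma=\{P=0\}.
\]
Thus $P$ is a polynomial in $w$ and $k$, or in $w$ and $z^{\pm1}$. A point of $\Gamma$ is \emph{simple} if $w$ is a simple eigenvalue of $L(k)$. At such a point, $v(p)$ and $\eta(p)$ denote right and left eigenvectors with $\eta v=1$. Our first condition is the following.

\begin{itemize}
\item[(A)] $P(0,0)\ne0$ and $P$ has no repeated factor. The curve $\Gamma$ is irreducible, or has two components $\Gamma^+$ and $\Gamma^-=-\Gamma^+$. No component is a straight line.
\end{itemize}

\begin{lemma}\label{lin}
Assume {\rm(A)}.
\begin{itemize}
\item[(i)] The linear part of a symmetry multiplies $v(p)e^p$ by a rational function $F(p)$ on $\Gamma$, holomorphic at simple points. The symmetry vanishes if $F=0$.
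\item[(ii)] If $\Gamma\ne-\Gamma$, there are no conservation laws. If $\Gamma=-\Gamma$, let $H(k)$ be the symbol of the linear part of $\delta\rho/\delta X$ for a conserved density $\rho$, and put $h(p)=v(-p)^TH(k)v(p)$. The law is trivial if $h$ vanishes on an open subset of $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
The constant term of a symmetry lies in $\ker L(0)=0$. Hence its linear part commutes with $L(k)$, which has simple spectrum for generic $k$. This defines $F$, and $F=0$ means that the linear part vanishes.

Suppose that the lowest term $Y_m$ has degree $m\ge2$. It is a symmetry of the linearized system. Evaluate it on $\sum_{i=1}^m\epsilon_iv(p_i)e^{p_i}$. The coefficient of $\epsilon_1\cdots\epsilon_m$ lies in the kernel of $w-L(k)$, where $(k,w)=\sum p_i$. No component is a line, so these sums fill an open set, on whichever components the $p_i$ are taken. The coefficient therefore vanishes. As the $v(p)$ over a generic $k$ form a basis, $Y_m=0$.

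The function $\delta\rho/\delta X$ solves the adjoint linearized equation, whose linear part $-L(-k)^T$ has the dispersion curve $-\Gamma$. By the same argument it has no constant term, and it vanishes if $H=0$. The vector $H(k)v(p)$ is zero if $-p\notin\Gamma$, and equals $h(p)\eta(-p)^T$ otherwise. Finally $H(-k)=H(k)^T$ gives $h(-p)=h(p)$, and any component of $\Gamma$ covers $\Gamma$ together with its negative.
\end{proof}

Let $p_1,p_2,p_3$ and $p_4=p_1+p_2+p_3$ be simple points, and suppose that $p_i+p_j\notin\pm\Gamma$ for $1\le i<j\le3$. With parameters satisfying $\epsilon_i^2=0$, there is a solution
\begin{equation}\label{three}
X=\sum_{i=1}^3\epsilon_iv(p_i)e^{p_i}+\sum_{i<j}\epsilon_i\epsilon_jX_{ij}e^{p_i+p_j}
+\epsilon_1\epsilon_2\epsilon_3\bigl(T\,t\,v(p_4)+X_{123}\bigr)e^{p_4}
\end{equation}
with constant $X_{ij}$ and $X_{123}$. The \emph{amplitude} is $T=\eta(p_4)Q$, where $Q$ is the coefficient of $\epsilon_1\epsilon_2\epsilon_3e^{p_4}$ in the nonlinear terms. If $\Gamma=-\Gamma$, put $p_0=-p_4$, and for $0\le i\le3$ let $T_i$ be the amplitude of the three waves other than $p_i$. Thus $T_0=T$.

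\begin{lemma}\label{res}
Assume {\rm(A)}. For a symmetry and for a conservation law, respectively,
\[
T\,\bigl(F(p_4)-F(p_1)-F(p_2)-F(p_3)\bigr)=0,\qquad \sum_{i=0}^3T_i\,h(p_i)=0 .
\]
\end{lemma}

\begin{proof}
If $Y$ is the symmetry, then $Y[X]-\sum F(p_i)\epsilon_i\partial_{\epsilon_i}X$ solves the equation linearized at \eqref{three}. Its first-order terms vanish. So do its second-order terms, because $p_i+p_j\notin\Gamma$. Its third-order term then solves the linear equation at $X=0$, so the product of $\eta(p_4)e^{-p_4}$ with it is independent of $t$. This is the first identity.

For the second, use the solution with four waves $p_0,\dots,p_3$. We may assume that $\rho$ begins with quadratic terms. The coefficient of $\epsilon_0\epsilon_1\epsilon_2\epsilon_3$ in $\rho[X]$ is $t\sum T_ih(p_i)$ plus a constant. The same coefficient in the flux is independent of $x$, and the identity follows.
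\end{proof}

Put $\tau=1/k$ in the continuous case and $\tau=z$ in the discrete case. A \emph{tail} of $\Gamma$ is a branch $w=\varphi(\tau)$ of simple points, defined for small $\tau\neq0$, with $\varphi$ holomorphic at $0$. Let $k_2(w)$ and $k_3(w)$ be local branches of $\Gamma$ consisting of simple points, holomorphic near $w^0$ and $-w^0$ respectively. Put
\[
\Delta(w)=k_2(w)+k_3(-w).
\]
Take $p_1$ on the tail with parameter $\tau$, and take $p_2=(k_2(w),w)$ and $p_3=(k_3(w_3),w_3)$. The sum $p_4$ lies on the tail when
\begin{equation}\label{Z}
w+w_3=\varphi(\tau_4)-\varphi(\tau),\qquad
\tau_4=\frac{\tau}{1+(k_2+k_3)\tau}\ \text{ or }\ \tau_4=\tau e^{k_2+k_3}.
\end{equation}
By the implicit function theorem, \eqref{Z} determines $w_3$ near $(\tau,w)=(0,w^0)$, with $w_3=-w$ at $\tau=0$. For $\tau\ne0$ we obtain a connected surface $Z$ of resonances. Our second condition is the following.

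\begin{itemize}
\item[(B)] There are a tail and branches $k_2,k_3$ such that $\Delta$ is not constant and $T\not\equiv0$ on $Z$. If $\Gamma$ has two components, then $k_2$ and $k_3$ lie on different ones.
\end{itemize}

\begin{proposition}\label{crit}
Assume {\rm(A)} and {\rm(B)}. For every symmetry, $F$ is a linear combination of $w$, of $k$ (in the continuous case only), and of the function equal to $\pm1$ on $\Gamma^\pm$ (in the reducible case only). There are at most six independent conservation laws, and none if $\Gamma\ne-\Gamma$.
\end{proposition}

\begin{proof}
At a generic point of $Z$ with small $\tau$, the slopes $dw/dk$ at $p_1,\dots,p_4$ are pairwise distinct. Indeed, those at $p_2,p_3$ are nonzero, and are distinct because $\Delta'\not\equiv0$. Those at $p_1,p_4$ tend to zero. They are distinct because the slope is not constant on the tail and $\tau_4$ varies with $w$. It follows that any two of $k_1,\dots,k_4$ are local coordinates on $Z$, and that each sum $p_i+p_j$ fills an open set. So $T$ is defined generically, is meromorphic on $Z$, and Lemma \ref{res} applies.

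For a symmetry we get
\begin{equation}\label{fe}
F(p_4)-F(p_1)=F(p_2)+F(p_3)\quad\text{on }Z .
\end{equation}
Fix a generic $w$ and let $\tau\to0$. The right side is bounded. If $F$ has a pole of order $l$ at $\tau=0$, the left side is asymptotic to a nonzero multiple of $\Delta\tau^{1-l}$, or of $(e^{-l\Delta}-1)\tau^{-l}$. Hence $l\le1$ in the continuous case, and there is no pole in the discrete case. After subtracting a multiple of $k$ in the continuous case, $F=G(\tau)$ on the tail, with $G$ holomorphic at $0$.

Write $F_i(w)=F(k_i(w),w)$. The limit of \eqref{fe} is $F_2(w)+F_3(-w)=0$. Therefore \eqref{Z} and \eqref{fe} give
\[
\frac{F_3(w_3)-F_3(-w)}{w_3+w}=\frac{G(\tau_4)-G(\tau)}{\varphi(\tau_4)-\varphi(\tau)} .
\]
The left side tends to $F_3'(-w)$. The right side is zero if $G$ is constant. Otherwise let $G-G(0)\sim A\tau^l$ and $\varphi-\varphi(0)\sim B\tau^m$. The right side is then asymptotic to $(A/B)(\tau_4^l-\tau^l)/(\tau_4^m-\tau^m)$. A finite limit requires $l\ge m$, and it equals $A/B$ or $0$, independently of $w$. Thus $F_3=\alpha w+c$ and $F_2=\alpha w-c$ with constants $\alpha,c$. These formulas extend to the respective components, and $c=0$ if $\Gamma$ is irreducible.

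For conservation laws we may assume $\Gamma=-\Gamma$, and we use Bol's count for the rank of a web \cite{BB}. Near a generic point of $Z$ we have $\sum_{i\in I}T_i\,h_i(k_i)=0$, where $h_i=h(p_i)$ and $I$ consists of those $i$ with $T_i\not\equiv0$. Filter the solutions $(h_i)_{i\in I}$ by their order of vanishing $m$ at this point. The leading coefficients give a linear relation among the forms $(dk_i)^m$. The $dk_i$ are pairwise independent linear forms in two variables, so there are at most $\max(0,3-m)$ such relations. The solution space therefore has dimension at most $3+2+1$. Since $0\in I$, Lemma \ref{lin} embeds the conservation laws in this space.
\end{proof}

\section{Time parts near constant solutions}

Let $u_*$ be a constant solution of the soliton equation. Then $U$ and $V$ commute at $u_*$. A point $\xi$ of the \emph{spectral curve} is a value of $\lambda$ together with an eigenline of $U(u_*,\lambda)$, and $\bar\xi$ denotes the other eigenline. Let $e_\xi,e_{\bar\xi}$ span these lines. Under $\phi_t=V\phi$, the line through $e_\xi+y\,e_{\bar\xi}$ moves according to
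\begin{equation}\label{ric}
y_t=A_\xi+D_\xi\, y-A_{\bar\xi}\,y^2 .
\end{equation}
Here $A_\xi,A_{\bar\xi}$ are the off-diagonal entries of $V$ in this basis, and $D_\xi$ is the difference of the diagonal ones. At $u_*$ we have $A_\xi=0$ and $D_\xi=\omega_\xi=-\omega_{\bar\xi}$. In all our examples $\omega_\xi$ is a nonconstant function of $\xi$.

The matrix $S_j$ is determined by $\kappa_j$, its image and its kernel, and both lines move according to \eqref{ric}. Near a constant solution with images $\xi_j$ and kernels $\bar\xi_j$, system \eqref{time} thus consists of $2N$ equations \eqref{ric}, for unknowns $y_\xi$ with $\xi\in\{\xi_j,\bar\xi_j\}$. In this form it makes sense also for $\kappa_j=0$, in which case $f$ does not involve the $j$-th pair of unknowns.

Let $\beta_\xi(k)$ be the symbol of the linearization of $A_\xi$; it is a row vector. The linearized constraint is $\delta u=\sum g_\xi y_\xi$, with column vectors $g_\xi=\kappa_j\hat g_\xi$ for $\xi=\xi_j,\bar\xi_j$. Hence
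\begin{equation}\label{P}
P=\prod_\xi(w-\omega_\xi)\,\det R,\qquad R=I-\sum_\xi\frac{g_\xi\,\beta_\xi(k)}{w-\omega_\xi}.
\end{equation}
The space part, linearized in the same way, expresses $y_x$ or $Ey$ as $\nu_\xi y+\ell_\xi\,\delta u$. Let $\Omega(k)$ be the symbol of the linearized soliton equation. Compatibility of the Lax pair gives
\begin{equation}\label{zc}
d_\xi\,\beta_\xi(k)=\ell_\xi\bigl(\Omega(k)-\omega_\xi\bigr),\qquad
d_\xi=k-\nu_\xi\ \text{ or }\ d_\xi=z-\nu_\xi .
\end{equation}
In particular $\ell_\xi\Omega=\omega_\xi\ell_\xi$ at the zero of $d_\xi$, and this will determine $\Omega$. Another coordinate on the projective line only rescales $y_\xi$ at the linear level, so any such coordinate may be used to compute \eqref{P}.

Let $P_1,R_1,\Gamma_1$ refer to a constant solution for $N=1$. We require the following.

\begin{itemize}
\item[(H1)] $P_1(0,w)$ has two distinct nonzero roots.
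\item[(H2)] There is an integer $m$ such that $\tau^mP$ is holomorphic at $\tau=0$ for all $N$ and all parameters, while $\tau^mP_1|_{\tau=0}\not\equiv0$. No component of $\Gamma_1$ is a line $w=\mathrm{const}$.
\end{itemize}
The last requirement is automatic when $\tau^mP_1|_{\tau=0}$ is a nonzero constant.

At a generic point $p=(k,w)$ of $\Gamma_1$ we have $\adj R_1=\mu\tilde\mu$, a nonzero column times a nonzero row. The column $\mu=\mu(p)$ is the perturbation of $u$ carried by this wave. We say that $\xi$ is \emph{coupled} to $p$ if
\[
\omega_\xi=w,\qquad \beta_\xi(k)\mu\ne0,\qquad \tilde\mu\,\hat g_\xi\ne0 .
\]
The key fact is that the waves of the time part are not waves of the soliton equation:
\begin{equation}\label{key}
(\Omega(k)-w)\mu\ne0\quad\text{at all but finitely many points of }\Gamma_1 .
\end{equation}
Indeed, if $\Omega\mu=w\mu$, then $R_1\mu=0$ and \eqref{zc} give $\det(I-\sum g_\xi\ell_\xi/d_\xi)=0$. This determinant is rational in $k$ or $z$ and tends to $1$ at infinity, so it has finitely many zeros. Moreover, by \eqref{zc},
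\begin{equation}\label{exc}
d_\xi\,\beta_\xi(k)\mu=\ell_\xi(\Omega(k)-w)\mu\qquad\text{when }\omega_\xi=w .
\end{equation}

Now extend the solution for $N=1$ by generic points $\xi_2,\dots,\xi_N$ with $\kappa_2=\dots=\kappa_N=0$. We call these parameter values \emph{degenerate}. For them
\[
P=P_1\prod_{j\ge2}(w^2-\omega_j^2),\qquad \omega_j=\omega_{\xi_j},
\]
so that $P(0,w)$ has simple nonzero roots. By the implicit function theorem, the constant solution persists for all nearby $(\lambda_j,\kappa_j)$. The polynomial $P$ still has no repeated factor, and $P(0,0)\ne0$.

\begin{lemma}\label{glue}
Assume {\rm(H1)} and {\rm(H2)}. Form the graph whose vertices are the components of $\Gamma_1$ and the lines $w=\omega_\xi$, where $\xi=\xi_j,\bar\xi_j$ and $j\ge2$. Join a component to such a line if $\xi$ is coupled to one of its points. If the graph has $c$ connected components, then $\Gamma$ has at most $c$ irreducible components for all nearby parameters with $\kappa_2\cdots\kappa_N\ne0$.
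\end{lemma}

\begin{proof}
Otherwise $P$ is a product of $c+1$ nonconstant factors, monic in $w$, along a sequence of such parameters tending to the degenerate ones. The factors have bounded degrees. They also have bounded coefficients, since their roots $w$ are locally bounded in $k$. We may thus assume that they converge. Some joined pair of vertices then belongs to two different limit factors. This pair crosses transversally at the coupled point, because $\xi_j$ is generic. So the two factors have a common zero near that point, and there $P=dP=0$.

On the other hand, separating the term with index $\xi$ in \eqref{P} gives
\[
P=(w-\omega_\xi)\tilde P-\kappa_jC .
\]
At the coupled point and the degenerate parameters, $w-\omega_\xi$ and $\tilde P$ are local coordinates, and $C$ is a nonzero multiple of $\beta_\xi(\adj R_1)\hat g_\xi\neq0$. Nearby, $dP=0$ forces both coordinates to be $O(\kappa_j)$. Then $P=-\kappa_jC+O(\kappa_j^2)\ne0$, a contradiction.
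\end{proof}

To obtain (B) we need one more hypothesis.

\begin{itemize}
\item[(H3)] There are local branches $k_2,k_3$ of $\Gamma_1$ with $\Delta$ not constant and with the following property. For generic $w$, put $p_2=(k_2(w),w)$ and $p_3=(k_3(-w),-w)$. Then some $\xi$ satisfies $\omega_\xi=w$, $\beta_\xi(k_2)\mu(p_2)\ne0$ and $\beta_{\bar\xi}(k_3)\mu(p_3)\ne0$.
\end{itemize}

\begin{lemma}\label{amp}
Assume {\rm(H1)--(H3)}, and take $\xi_N$ generic on the component of the spectral curve which contains the point $\xi$ of {\rm(H3)}. For all parameters near the degenerate ones, $\Gamma$ has a tail, the branches $k_2,k_3$ persist with $\Delta$ not constant, and $T\not\equiv0$ on $Z$.
\end{lemma}

\begin{proof}
Write $\xi=\xi_N$. At the degenerate parameters, $\omega_\xi$ is a simple root of $\tau^mP|_{\tau=0}$, by (H2). It gives a tail which depends holomorphically on the parameters and is the line $w=\omega_\xi$ at the degenerate ones. For generic $w^0$ the branches $k_2,k_3$ also persist. By continuity it suffices to show that $T\ne0$ at one point of $Z$ for the degenerate parameters.

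There $w_3=-w$, and $v(p_1)=v(p_4)$ is the coordinate vector of $y_\xi$. For generic $w$, $\xi_j$ and $\tau$, the sums $p_i+p_j$ avoid $\pm\Gamma$, since $\Delta$ is not constant and $\Gamma_1$ contains no horizontal line. In \eqref{three} only $y_\xi=y^0+\epsilon_1y^1$ involves $\epsilon_1$, and \eqref{ric} gives
\[
y^1_t=(D_\xi-2A_{\bar\xi}\,y^0)\,y^1 .
\]
The term $\epsilon_2\epsilon_3e^{p_2+p_3}$ in the bracket is independent of $t$, and its coefficient is $T$. Write $B_{\xi,i}=\beta_\xi(k_i)\mu(p_i)$. The first-order coefficients of $y^0$ are $B_{\xi,i}/(w_i-\omega_\xi)$, and so
\[
T=[D_\xi]_{23}-\frac{2B_{\xi,2}B_{\bar\xi,3}}{w-\omega_\xi}+\frac{2B_{\xi,3}B_{\bar\xi,2}}{w+\omega_\xi},
\]
where $[D_\xi]_{23}$ is the corresponding coefficient of $D_\xi$. The potential is that of a two-wave solution for $N=1$, and it does not depend on $\xi$. Since $V$ is polynomial in $\lambda$, the function $[D_\xi]_{23}$ is holomorphic in $\xi$ wherever $\omega_\xi\ne0$. By (H3), $T$ therefore has a pole as a function of $\xi$. Hence $T\ne0$ for generic $\xi$.
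\end{proof}

In the next two sections we verify (A) and (B) on a nonempty open set of parameters $(\lambda_j,\kappa_j)$, and show that $\Gamma\ne-\Gamma$ in the discrete cases. \emph{This proves Theorem \ref{main}.} Indeed, the symmetries listed in (a) realize all the functions $F$ allowed by Proposition \ref{crit}, so (a) and (b) hold on the open set. That set contains an algebraically independent tuple, and any two such tuples are related by a field automorphism of $\mathbb C$. System \eqref{time} is defined over $\mathbb Q(\lambda_j,\kappa_j)$. The automorphism therefore transports constant solutions, formal symmetries and formal conservation laws from one tuple to the other.

\section{Examples of continuous systems}

\begin{example}
For the KdV hierarchy,
\[
U=\begin{pmatrix}0&1\\ \lambda-u&0\end{pmatrix},\qquad u=2\sum_{j=1}^N\phi_{1j}\psi_{2j},
\]
and $V_{12}$ is monic of degree $n\ge1$ in $\lambda$. The coordinates $y=\phi_2/\phi_1$ and $\bar y=-\psi_1/\psi_2$ satisfy $y_x=\lambda-u-y^2$, and $u=\sum2\kappa_j/(y_j-\bar y_j)$. The spectral curve is $\xi^2=\lambda-u$, with $\bar\xi=-\xi$. We find
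\[
\nu=-2\xi,\qquad \omega=\nu V_{12},\qquad g_\xi\ell_\xi=-g_{\bar\xi}\ell_{\bar\xi}=\kappa/(2\xi^2).
\]
By \eqref{zc}, $\Omega(\nu)=\omega$, so $\Omega=4^{-n}k^{2n+1}+\cdots$ is odd.

For $N=1$, take $u$ and $\xi$ generic and $\kappa=u\xi$. With $\beta(k)=(\Omega(k)-\omega)/(k-\nu)$, formula \eqref{P} gives
\[
P_1=w^2-\omega^2+\frac u\nu\Bigl[\bigl(\beta(k)-\beta(-k)\bigr)w+\omega\bigl(\beta(k)+\beta(-k)\bigr)\Bigr].
\]
Thus $P_1(0,w)=w^2-\omega^2(1-2u/\nu^2)$, which proves (H1). The leading terms are
\begin{equation}\label{lead}
w^2+2\cdot4^{-n}u\,k^{2n-1}w+2\cdot4^{-n}u\,(\omega/\nu)\,k^{2n}.
\end{equation}
Since $\deg_kP\le2n$ for all $N$, (H2) holds with $m=2n$.

The potential is scalar. So by \eqref{key} and \eqref{exc}, a generic point of $\Gamma_1$ is coupled to every $\xi$ with $\omega_\xi=w$. The graph of Lemma \ref{glue} is connected, and (A) follows.

By \eqref{lead}, $P_1$ has two roots $k(w)$ and $\tilde k(w)$ whose difference is unbounded as $w\to\infty$. For $n\ge2$ take two of the roots of size $w^{1/(2n-1)}$. For $n=1$ the quadratic form \eqref{lead} has distinct linear factors. As $P_1(-p)=P_1(p)$, we may put $k_2(w)=k(w)$ and $k_3(-w)=-\tilde k(w)$. This gives (H3), and Lemma \ref{amp} gives (B).
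\end{example}

\begin{example}\label{akns}
For the AKNS hierarchy, $u=(q,r)^T$ and
\[
U=\begin{pmatrix}-\lambda&q\\ r&\lambda\end{pmatrix},\qquad
q=\sum_{j=1}^N\phi_{1j}\psi_{2j},\qquad r=\sum_{j=1}^N\phi_{2j}\psi_{1j}.
\]
At $u=0$ we have $V=\diag(-\lambda^n,\lambda^n)$. For all parameters, $S_j=\diag(\kappa_j,0)$ is a constant solution. In the coordinates $y=\phi_2/\phi_1$ and $\bar y=-\psi_2/\psi_1$,
\begin{gather*}
\nu_\xi=-\nu_{\bar\xi}=2\lambda,\qquad \omega_\xi=2\lambda^n,\qquad \ell_\xi=(0,1),\qquad \ell_{\bar\xi}=(1,0),\\
g_\xi=\kappa\,\ell_\xi^T,\qquad g_{\bar\xi}=-\kappa\,\ell_{\bar\xi}^T .
\end{gather*}
Hence $\Omega=\diag\bigl(-2(-k/2)^n,\,2(k/2)^n\bigr)$, the matrix $R$ is diagonal, and $P=(-1)^NP^+(p)P^+(-p)$ with
\[
P^+=\prod_{j}(w-2\lambda_j^n)\Bigl(1-\sum_j\frac{\kappa_j}{w-2\lambda_j^n}\sum_{i=0}^{n-1}\lambda_j^i(k/2)^{n-1-i}\Bigr).
\]
For $N=1$ and generic $\lambda_1,\kappa_1$, (H1) holds, and (H2) holds with $m=2n-2$.

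Let $\Gamma_1^+=\{P_1^+=0\}$. By \eqref{key} and \eqref{exc}, each $\xi_j$ with $j\ge2$ is coupled to a point of $\Gamma_1^+$, and each $\bar\xi_j$ to a point of $-\Gamma_1^+$. By Lemma \ref{glue}, $P$ has exactly two irreducible factors, and (A) follows.

Now let $n\ge3$. Then $P_1^+$ has $n-1\ge2$ roots $k(w)$, with unbounded differences as $w\to\infty$. Choose two of them and put $k_2(w)=k(w)$ and $k_3(-w)=-\tilde k(w)$. These branches lie on different components and satisfy (H3). Lemma \ref{amp} gives (B).
\end{example}

\begin{example}\label{nls}
For the nonlinear Schr\"odinger flow $n=2$, (H3) fails and we compute $T$ directly. Here
\[
V=\begin{pmatrix}-\lambda^2+\frac12qr&\lambda q-\frac12q_x\\ \lambda r+\frac12r_x&\lambda^2-\frac12qr\end{pmatrix},\qquad
S_j=\frac{\kappa_j}2I+\begin{pmatrix}\alpha_j&q_j\\ r_j&-\alpha_j\end{pmatrix},
\]
with $\alpha_j=\kappa_j/2-q_jr_j/\kappa_j+\cdots$ near the constant solution. System \eqref{time} reads
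\begin{equation}\label{qr}
\begin{aligned}
q_{j,t}&=-(2\lambda_j^2-qr)q_j+\alpha_j(q_x-2\lambda_jq),\\
r_{j,t}&=(2\lambda_j^2-qr)r_j+\alpha_j(r_x+2\lambda_jr).
\end{aligned}
\end{equation}
Put $\omega_j=2\lambda_j^2$ and
\[
s=\frac12\sum_j\kappa_j,\qquad m_i(w)=\sum_j\frac{\kappa_j(2\lambda_j)^i}{2(w-\omega_j)},\qquad
v_j(p)=\frac{\kappa_j(k+2\lambda_j)}{2(w-\omega_j)} .
\]
The curve $\Gamma^+$ is $\sum v_j=1$, that is, $k=k(w)=(1-m_1)/m_0$. A point $p\in\Gamma^+$ gives the linear waves $r_j=v_j(p)e^p$ and $q_j=v_j(p)e^{-p}$. The left eigenvector of the first is proportional to $(1/(w-\omega_j))_j$.

Let $N\ge3$, let $\lambda_j$ and $\kappa_1$ be generic, and let $\kappa_2,\dots,\kappa_N$ be small and nonzero. Condition (A) holds by Example \ref{akns}. For $j\ge2$, the function $m_0$ has a simple zero $w_j^*$ near $\omega_j$. As $\kappa_2,\dots,\kappa_N\to0$,
\[
m_1(w_j^*)=\sum_{i\ne j}\frac{\kappa_i(\lambda_i-\lambda_j)}{w_j^*-\omega_i}\longrightarrow-\frac{\kappa_1}{2(\lambda_1+\lambda_j)} .
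\]
So $m_1(w_2^*)$, $m_1(w_3^*)$ and $1$ are distinct, and $k(w)$ has simple poles at $w_2^*$ and $w_3^*$.

Subtract $sS_{j,x}$ from the flow. This changes neither the symmetries, the conservation laws nor the amplitudes, and it replaces $w$ by $\tilde w=w-sk$. The branch $w\to\infty$ of $\Gamma^+$ becomes a tail. For large $\tilde w$, let $p_2=(k_2,w_2)$ and $\hat p=(\hat k,\hat w)$ be the points of $\Gamma^+$ with this value of $\tilde w$ and with $w_2,\hat w$ near $w_2^*,w_3^*$ respectively. Take $p_3=-\hat p\in\Gamma^-$. Then $\Delta=(w_2-\hat w)/s$. It is not constant, since otherwise the nonconstant rational function $w-sk(w)$ would be periodic.

There are no quadratic terms in \eqref{qr}. Up to normalization, $T=\sum_jQ_j/(w_4-\omega_j)$ with
\[
Q_j=-v_j(p_1)-v_j(p_2)-\frac{v_j(\hat p)}{\kappa_j}\bigl[(k_2+2\lambda_j)v_j(p_1)+(k_1+2\lambda_j)v_j(p_2)\bigr],
\]
where $\hat p=-p_3$ now varies on $Z$. As $\tau\to0$, the $v_j(p_1)$ stay bounded and $k_1/w_4\to1/s$. Hence $T\to-\Theta/(2s)$, where $\Theta=\sum_j2v_j(p_2)v_j(\hat p)/\kappa_j$. Partial fractions give
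\[
(\hat w-w_2)\,\Theta=\theta(p_2)-\theta(\hat p),\qquad \theta=k(m_1-1)+m_2 .
\]
As $\tilde w\to\infty$ we have $k_2\sim\hat k\to\infty$, and the right side is asymptotic to $k_2\bigl(m_1(w_2^*)-m_1(w_3^*)\bigr)$. So $\Theta\not\equiv0$, and (B) holds.
\end{example}

\begin{example}\label{hopf}
Some lower bound on $N$ is necessary. For $n=2$ and $N=1$ we have $q_1=q$, $r_1=r$ and $\alpha^2+qr=\kappa^2/4$. System \eqref{qr} gives
\[
\alpha_t=\alpha\alpha_x,\qquad q_t=\alpha q_x+\gamma q,\qquad r_t=\alpha r_x-\gamma r,
\]
where $\gamma=\kappa^2/4-\alpha^2-2\lambda^2-2\lambda\alpha$. This is the Hopf equation followed by two linear transport equations, and it is solved by characteristics. Every function of $\alpha$ is a conserved density. For arbitrary functions $\Phi$ and $\Psi$, cross-differentiation shows that
\[
\delta q=\Phi(\alpha)q_x+\Psi(\alpha)q,\qquad \delta r=\Phi(\alpha)r_x-\Psi(\alpha)r
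\]
is a symmetry.
\end{example}

\section{Examples of discrete systems}

For the Toda hierarchy, $u=(a,b)^T$ and
\[
U=\begin{pmatrix}0&a\\-1&\lambda-b\end{pmatrix},\qquad
b=\sum_{j=1}^N\phi_{2j}\psi_{1j},\qquad
a=\sum_{j=1}^N\phi_{2j}(\lambda_j\psi_{1j}+\psi_{2j})-b^2 .
\]
For the Langmuir hierarchy one sets $b=0$ and keeps only the constraint on $a$. The entry $-V_{21}$ is monic in $\lambda$, of degree $n-1$ for the $n$-th Toda flow and $2n-1$ for the $n$-th Langmuir flow. All constant potentials are stationary, so $\Omega=0$ at $z=1$.

The coordinates $y=-\phi_1/\phi_2$ and $\bar y=\psi_2/\psi_1$ satisfy $Ey=a/(b-\lambda-y)$, and $\phi_2\psi_1=\kappa/(\bar y-y)$. The spectral curve is parametrized by $\xi\ne0$, with $\bar\xi=a/\xi$ and $\lambda=b-\xi-\bar\xi$. Linearization gives
\begin{equation}\label{data}
\begin{gathered}
\omega_\xi=V_{21}\,(\xi-\bar\xi),\qquad
\beta_\xi=\frac{(1,-\xi)(\Omega-\omega_\xi)}{\bar\xi z-\xi},\\
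g_\xi=c\begin{pmatrix}-b-\xi\\1\end{pmatrix},\qquad
g_{\bar\xi}=-c\begin{pmatrix}-b-\bar\xi\\1\end{pmatrix},\qquad c=\frac{\kappa}{(\xi-\bar\xi)^2}.
\end{gathered}
\end{equation}
Second components are omitted in the Langmuir case. In both examples we shall prove
\begin{itemize}
\item[($*$)] (H2) holds with $m=n$; $P=O(z^{n-1})$ as $z\to\infty$; and $\Gamma_1$ has a branch on which $z\to0$ and $w\to\infty$.
\end{itemize}
Taking both $k_2$ and $k_3$ on this branch gives $e^{\Delta}\to0$ as $w\to\infty$, so $\Delta$ is not constant. Also, near the degenerate parameters, $P$ has a pole of order $n$ at $z=0$ and of lower order at $z=\infty$. Hence $P(-p)\ne P(p)$, and $\Gamma\ne-\Gamma$.

\begin{example}
In the Langmuir case, $\Omega=\omega_\xi$ at $z=\xi^2/a$. So $\Omega$ has poles of order $n$ at $z=0$ and $z=\infty$. For $N=1$, take $a$ and $\xi$ generic and $\kappa=\bar\xi(\xi-\bar\xi)$. Then $c=\bar\xi/(\xi-\bar\xi)$ and
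\[
P_1|_{z=1}=w^2-\omega^2+c\,\omega\Bigl(w+\omega\,\frac{\xi+\bar\xi}{\xi-\bar\xi}\Bigr).
\]
Since $c\to0$ as $\xi\to\infty$, (H1) holds generically. By \eqref{P} and \eqref{data}, $P=O(z^{n-1})$ at infinity, and
\[
\frac R\Omega\longrightarrow-\sum_j\frac{2c_j\omega_j}{w^2-\omega_j^2}\qquad(z\to0).
\]
Thus $z^nP$ is holomorphic at $z=0$, and $z^nP_1$ tends to a nonzero constant. In particular the product of the two roots $w$ of $P_1$ tends to infinity. This proves ($*$).

The potential is scalar. By \eqref{key} and \eqref{exc}, a generic point of $\Gamma_1$ is coupled to every $\xi$ with $\omega_\xi=w$. So (H3) holds, and Lemmas \ref{glue} and \ref{amp} give (A) and (B).
\end{example}

\begin{example}
In the Toda case with $N=1$, take $b$ and $\xi$ generic, and put $a=-b\xi$, $\bar\xi=-b$ and $\kappa=b(\bar\xi-\xi)$. The first flow has
\[
V=\begin{pmatrix}b-\lambda&E^{-1}a\\-1&0\end{pmatrix},\qquad \beta_\xi=(-z^{-1},\xi),
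\]
and \eqref{P} gives
\begin{equation}\label{toda1}
P_1=w^2+bw-\xi^2-3b\xi+z^{-1}b(w-\xi).
\end{equation}
At $z=1$ this has distinct nonzero roots. By \eqref{data}, the matrix $L$ of the $n$-th flow at $z=1$ is $-V_{21}(\lambda_1)$ times that of the first. Hence (H1) holds for all $n$.

For $n=1$, the matrix $L$ depends on $z$ only through $z^{-1}$ times a matrix of rank one, so $P$ is affine in $z^{-1}$. The polynomial \eqref{toda1} is irreducible, because it equals $-2b\xi\ne0$ at $w=\xi$. Thus $\Gamma_1$ is the graph of a rational function $z(w)$ which vanishes at infinity. This proves ($*$) for $n=1$.

For $n\ge2$, put $\zeta^2=az$. By \eqref{zc},
\[
\Omega=M^{-1}\diag(\omega_\zeta,\omega_{-\zeta})\,M,\qquad M=\begin{pmatrix}1&-\zeta\\1&\zeta\end{pmatrix},
\]
where $\omega_\zeta$ has poles of order $n$ at $\zeta=0$ and $\zeta=\infty$. As $z\to\infty$ we get $\Omega=O(\zeta^{n+1})$ and $R=O(\zeta^{n-1})$, so $P=O(z^{n-1})$. At $z=0$, $\det\Omega$ has a pole of order $n$, and $\Omega^{-1}=O(\zeta^{n-1})\to0$. Therefore
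\[
R\,\Omega^{-1}\longrightarrow\sum_\xi\frac{g_\xi\,(1,-\xi)}{\xi\,(w-\omega_\xi)}\qquad(z\to0).
\]
For $N=1$ the two columns $g_\xi$ are independent, and so are the two rows. The determinant of the limit is then a nonzero constant divided by $w^2-\omega^2$. Now ($*$) follows as in the previous example.

It remains to check the couplings. For generic $w$, the equation $\omega_\xi=w$ has $2n$ distinct solutions. Their rows $(1,-\xi)$ are pairwise independent, and so are their columns $\hat g_\xi$. By \eqref{key} and \eqref{exc}, each of the two inequalities in the definition of coupling fails for at most one solution. The same is true of each inequality in (H3).

If $n\ge2$, then $2n>2$. So (H3) holds, and each generic point of $\Gamma_1$ is coupled to some $\xi$. The set of $\xi$ coupled to a given component is constructible and infinite, hence cofinite.

If $n=1$, then $w=\omega_\xi$ and $z(\pm w)$ are rational in $\xi$. Each inequality thus states that a rational function of $\xi$ is nonzero. None of these functions vanishes identically, since it would then vanish at both solutions of $\omega_\xi=w$. So all the inequalities hold for generic $\xi$.

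In both cases Lemmas \ref{glue} and \ref{amp} give (A) and (B). This completes the proof of Theorem \ref{main}.
\end{example}

\section{Concluding remarks}

In the range of Theorem \ref{main}, the time parts of the original constrained Lax pairs have neither higher symmetries nor infinitely many conservation laws. The reduction by the space part in \cite{MG} is therefore essential for the integrability of the constrained flows. The mechanism is visible in \eqref{key}. Without the space part, the constrained potential need not solve the soliton equation. Its waves then interact resonantly with any further eigenfunction, and this produces the pole in Lemma \ref{amp}. The arguments of Section 3 apply to any other $2\times2$ Lax pair for which their hypotheses can be checked.

Several cases are not decided here. They are $N=1$, apart from Example \ref{hopf}, and the nonlinear Schr\"odinger flow with $N=2$. In the latter case $\Gamma^+$ is a hyperbola, and condition (B) is not available. We have also not treated exceptional parameter values, nor symmetries and densities which are nonlocal, singular at the constant solution, or explicitly dependent on $x$ and $t$. Finally, we do not know whether the bound six in the continuous case can be lowered to zero.

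\begin{thebibliography}{99}

\bibitem{BF} A. M. Balk and E. V. Ferapontov, \emph{Invariants of 4-wave interactions}, Phys. D \textbf{65} (1993), 274--288.

\bibitem{BB} W. Blaschke and G. Bol, \emph{Geometrie der Gewebe}, Springer, Berlin, 1938.

\bibitem{Cao} C. W. Cao, \emph{Nonlinearization of the Lax system for AKNS hierarchy}, Sci. China Ser. A \textbf{33} (1990), 528--536.

\bibitem{DU} B. Deconinck and J. Upsal, \emph{On the nonintegrability of equations for long- and short-wave interactions}, arXiv:1710.09427.

\bibitem{KSS} B. G. Konopelchenko, J. Sidorenko and W. Strampp, \emph{(1+1)-dimensional integrable systems as symmetry constraints of (2+1)-dimensional systems}, Phys. Lett. A \textbf{157} (1991), 17--21.

\bibitem{LM} Y. S. Li and W. X. Ma, \emph{Binary nonlinearization of AKNS spectral problem under higher-order symmetry constraints}, arXiv:solv-int/9808010.

\bibitem{MG} W. X. Ma and X. G. Geng, \emph{B\"acklund transformations of soliton systems from symmetry constraints}, arXiv:nlin/0107071.

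\bibitem{MS} W. X. Ma and W. Strampp, \emph{An explicit symmetry constraint for the Lax pairs and the adjoint Lax pairs of AKNS systems}, Phys. Lett. A \textbf{185} (1994), 277--286.

\bibitem{MZ} W. X. Ma and Z. X. Zhou, \emph{Binary symmetry constraints of N-wave interaction equations in 1+1 and 2+1 dimensions}, arXiv:nlin/0105061.

\bibitem{MN} A. V. Mikhailov and V. S. Novikov, \emph{Perturbative symmetry approach}, arXiv:nlin/0203055.

\bibitem{MNW} A. V. Mikhailov, V. S. Novikov and J. P. Wang, \emph{Perturbative symmetry approach for differential-difference equations}, arXiv:2108.11837; \emph{Global results on the classification of two-component integrable evolutionary systems}, arXiv:2606.25802.

\bibitem{ZS} V. E. Zakharov and E. I. Schulman, \emph{On additional motion invariants of classical Hamiltonian wave systems}, Phys. D \textbf{29} (1988), 283--320.

\end{thebibliography}

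\end{document}
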